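# Student-t Comparison: Kneser–Poulsen Inequalities on Spheres of Every Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The Kneser–Poulsen conjecture predicts that moving the centers of balls closer together cannot shrink their intersection or enlarge their union. A much-studied case is that of *uniform* contractions, where one number separates all the old distances from all the new ones. Arman, Bondarenko, Prymak and Radchenko (2026) recently settled this case for intersections of congruent balls in Euclidean space. On the sphere it was known only for sufficiently many caps. We prove it on $S^d$ for every dimension $d$, every number of congruent caps, and every radius at most $\pi/2$.

The proof compares the measure of a family of caps with an orthant probability of a multivariate Student-$t$ vector with $d$ degrees of freedom. The comparison allows unequal radii and applies to every supermodular function of the covering pattern. It gives both Kneser–Poulsen inequalities whenever the contraction passes through a configuration, in any dimension, whose boundary spheres share a point. The conjecture for arbitrary contractions remains open.

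## 1 Introduction

How the volume of a family of balls depends on the distances between their centers is a basic question of discrete geometry. Poulsen (1954) and Kneser (1955) conjectured that contracting the centers never increases the volume of the union. The companion conjecture says that it never decreases the volume of the intersection. Both are also conjectured on the sphere and in hyperbolic space (see Csikós and Horváth, 2018), and both are open in dimensions three and higher.

Bezdek and Naszódi (2018) singled out *uniform contractions*: for some $a>0$, all original distances are at least $a$ and all new distances are at most $a$. No continuous contracting motion is assumed. Bezdek (2018) proved the intersection inequality for such contractions in Euclidean, spherical and hyperbolic space, provided that the number $N$ of balls is sufficiently large. Arman et al. (2026) removed the condition on $N$ in Euclidean space. We remove it on the sphere.

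Our starting point is the method of Ban et al. (2026). They apply a Gaussian comparison at every scale and average over scales, obtaining distance monotonicity for the upper envelope of Student-$t$ kernels. Indicators of caps are not Gaussian mixtures, so their theorem does not apply here. Instead, we place the scale mixture between the two configurations. With exactly $d$ degrees of freedom, the resulting Student-$t$ probability extends to a function on hyperbolic $(d+1)$-space whose boundary values record which caps cover each point of $S^d$. The sign in the Gaussian comparison makes this function subharmonic for one configuration and superharmonic for the other.

Our contributions are the following.

- We prove a two-sided comparison between caps on $S^d$ and Student-$t$ vectors, with no restriction on the dimension, the number of caps, or their radii (Theorem 5).
- We settle the spherical Kneser–Poulsen problem for intersections of congruent convex caps under uniform contractions, and determine when equality holds (Theorem 7).
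- We obtain further classes of contractions on $S^d$. A limiting argument recovers the Euclidean intermediate-configuration theorem of Arman et al. (2026) and extends it to supermodular functions (Section 5).

These results do not settle the full conjecture. For unions of caps smaller than a hemisphere, our theorem on uniform contractions needs a lower bound on the radius.

## 2 Related Work

**Kneser–Poulsen inequalities.** Bezdek and Connelly (2002) proved both inequalities in the Euclidean plane. In $\mathbb R^d$ they hold for $d+4$ balls (Wu and Peng, 2026) and for $d+5$ balls (Arman et al., 2026). On spheres they are known for continuous contractions (Csikós, 2001), for few caps (Gromov, 1987), and for hemispheres (Bezdek and Connelly, 2004). Gorbovickis (2018) proved them on $S^2$ under topological hypotheses.

**Uniform contractions.** The bounds of Bezdek and Naszódi (2018) and Bezdek (2018, 2026) require $N$ to be exponentially large in $d$. The closest work to ours is Arman et al. (2026, Theorems 1.2 and 1.3). They prove both Euclidean inequalities whenever the contraction factors through a configuration whose boundary spheres have a common point. They then use a regular simplex as that configuration, checking its admissibility by a variance identity.

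We take this hypothesis and this use of the simplex from them. Their proof differentiates wall volumes repeatedly along a motion in a larger Euclidean space. Ours uses neither walls nor a motion of the centers. The Euclidean statement is a limiting case of our spherical one.

**Gaussian comparison and scale mixtures.** The sign of the mixed derivatives of a Gaussian orthant probability is the classical input of Plackett (1954) and Slepian (1962). Mourtada (2025) and Aishwarya and Li (2024) prove Gaussian analogues of the Kneser–Poulsen inequality, and Ban et al. (2026) pass from Mourtada's theorem to scale mixtures. Das Gupta et al. (1972) extend Slepian's inequality to elliptical distributions with a common generator. That result does not cover $S^d$ with many caps, since interpolating the Gram matrices raises their rank above $d+1$.

## 3 Student-t Comparison

Fix $d\ge1$ and $N\ge2$, and write $[N]=\{1,\dots,N\}$. Let $\sigma$ be the uniform probability measure on the unit sphere $S^d\subset\mathbb R^{d+1}$, and let $\operatorname{dist}$ be geodesic distance. The cap with center $x$ and radius $r\in(0,\pi)$ is
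$$C(x,r)=\{\theta\in S^d:\langle\theta,x\rangle\ge\cos r\}.$$
For $X=(x_i)$ and $Y=(y_i)$ in $(S^d)^N$, write $X\preceq Y$ if $\operatorname{dist}(x_i,x_j)\le\operatorname{dist}(y_i,y_j)$ for all $i,j$. Inequalities between matrices are entrywise. A *correlation matrix* is a positive semidefinite matrix with unit diagonal.

### 3.1 Definitions

Fix radii $r_1,\dots,r_N\in(0,\pi)$.

**Definition 1 (Angle matrix).** The angle matrix of $X$ and the threshold vector $\tau$ are
$$G^X_{ij}=\frac{\langle x_i,x_j\rangle-\cos r_i\cos r_j}{\sin r_i\sin r_j},\qquad \tau_i=-\cot r_i .$$

The diagonal of $G^X$ equals $1$, and $X\preceq Y$ is equivalent to $G^X\ge G^Y$. When two boundary spheres meet, $G^X_{ij}$ is the cosine of the angle between their inward normals. In general $G^X$ is not positive semidefinite.

**Definition 2 (Coverage functional).** A function $F:2^{[N]}\to\mathbb R$ is *supermodular* if
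$$D_{ij}F(A):=F(A\cup\{i,j\})-F(A\cup\{i\})-F(A\cup\{j\})+F(A)\ge0$$
for all $i\ne j$ and $A\subseteq[N]\setminus\{i,j\}$. Its coverage functional is
$$V_F(X)=\int_{S^d}F\big(\{i:\theta\in C(x_i,r_i)\}\big)\,d\sigma(\theta).$$

The choice $F(A)=\mathbf 1_{A=[N]}$ gives the measure of the intersection. The choice $F(A)=\mathbf 1_{A=\varnothing}$ gives one minus the measure of the union. Both are supermodular, as is every convex function of $|A|$.

**Definition 3 (Student functional).** Let $M$ be a correlation matrix. Let $g\sim\mathcal N(0,M)$, and let $R$ be an independent chi variable with $d$ degrees of freedom. For $s\in\mathbb R^N$, set
$$T_{F,M}(s)=\mathbb E\,F\big(\{i:g_i\le Rs_i\}\big).$$

The vector $\sqrt d\,g/R$ has the multivariate Student-$t$ distribution with $d$ degrees of freedom. The rank of $M$ may be much larger than $d$.

### 3.2 Basic Properties

Averaging over the scale $R$ preserves the Gaussian sign of the mixed derivatives. It also turns the heat equation into a differential equation in the thresholds alone.

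**Proposition 4 (Differential equation and signs).** *Let $M$ be a positive definite correlation matrix and let $F$ be supermodular. Then $T=T_{F,M}$ is smooth and*
$$\sum_{i,j}(M_{ij}+s_is_j)\,\partial_i\partial_jT+(d+1)\sum_is_i\,\partial_iT=0.\tag{1}$$
*For $i\ne j$,*
$$0\le\partial_i\partial_jT\le\frac{d\,\max_AD_{ij}F(A)}{2\pi\sqrt{1-M_{ij}^2}}.\tag{2}$$
*The first inequality in (2) is strict everywhere unless $D_{ij}F\equiv0$.*

The proof is in Appendix A.

### 3.3 The Comparison Theorem

**Theorem 5 (Student-t comparison).** *Let $X\in(S^d)^N$, let $M$ be a correlation matrix, and let $F$ be supermodular.*

1. *If $G^X\ge M$, then $V_F(X)\ge T_{F,M}(\tau)$.*
2. *If $G^X\le M$, then $V_F(X)\le T_{F,M}(\tau)$.*

*In either case the inequality is strict if $M$ is positive definite and some pair $i\ne j$ has $G^X_{ij}\ne M_{ij}$ and $D_{ij}F\not\equiv0$.*

The proof uses the thresholds
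$$s_i(\rho,\theta)=\frac{\sinh\rho\,\langle\theta,x_i\rangle-\cosh\rho\,\cos r_i}{\sin r_i},\qquad\rho\ge0,\quad\theta\in S^d.\tag{3}$$
At $\rho=0$ they equal $\tau_i$. As $\rho\to\infty$, the $i$th threshold tends to $+\infty$ inside the $i$th cap and to $-\infty$ outside it. Thus the average of $T_{F,M}(s(\rho,\theta))$ over $\theta$ runs from $T_{F,M}(\tau)$ to $V_F(X)$.

Regard $(\rho,\theta)$ as polar coordinates on hyperbolic $(d+1)$-space, with Laplacian $\mathcal L$. Equation (1) cancels every term of $\mathcal L(T\circ s)$ except
$$\sum_{i\ne j}(G^X_{ij}-M_{ij})\,\partial_i\partial_jT.$$
By (2) this sum has a fixed sign, so the spherical averages are monotone. Appendix B gives the full calculation and treats singular $M$.

### 3.4 Kneser–Poulsen Inequalities

The value $T_{F,M}(\tau)$ does not involve the centers, so it can separate two configurations.

**Corollary 6 (Intermediate configurations).** *Let $X,Y\in(S^d)^N$. Suppose that some sphere $S^n$ contains points $o,w_1,\dots,w_N$ with*
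$$\operatorname{dist}(o,w_i)=r_i,\qquad\operatorname{dist}(x_i,x_j)\le\operatorname{dist}(w_i,w_j)\le\operatorname{dist}(y_i,y_j)$$
*for all $i,j$. Equivalently, suppose that $G^Y\le M\le G^X$ for some correlation matrix $M$. Then $V_F(X)\ge V_F(Y)$ for every supermodular $F$. In particular,*
$$\sigma\Big(\bigcap_iC(x_i,r_i)\Big)\ge\sigma\Big(\bigcap_iC(y_i,r_i)\Big),\tag{4}$$
$$\sigma\Big(\bigcup_iC(x_i,r_i)\Big)\le\sigma\Big(\bigcup_iC(y_i,r_i)\Big).\tag{5}$$

The hypothesis holds for every contraction $X\preceq Y$ in which the boundary spheres at either end have a common point. It also holds for every contraction of hemispheres, since $G^Y$ is then a Gram matrix. This recovers the theorem of Bezdek and Connelly (2004). The proof is in Appendix C.1.

## 4 Uniform Contractions

We now take all radii equal to $r$.

**Theorem 7 (Uniform contractions on the sphere).** *Let $d\ge1$, $N\ge2$, $0<a\le\pi$ and $0<r<\pi$. Suppose that $X,Y\in(S^d)^N$ satisfy*
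$$\operatorname{dist}(x_i,x_j)\le a\le\operatorname{dist}(y_i,y_j)\qquad(i\ne j).$$

1. *If $r\le\pi/2$, the intersection inequality (4) holds.*
2. *If $r\ge\pi/2$, the union inequality (5) holds.*
3. *For any $r$, we have $V_F(X)\ge V_F(Y)$ for all supermodular $F$, and hence both inequalities, provided that*
$$N\cos^2r\le1+(N-1)\cos a.\tag{6}$$
4. *Suppose that $r\le\pi/2$ and $\sigma(\bigcap_iC(y_i,r))>0$. Then equality holds in (4) exactly when all pairwise distances in both $X$ and $Y$ equal $a$. This is impossible for $N\ge d+2$.*

The intermediate matrix has all off-diagonal entries equal to
$$c=\frac{\cos a-\cos^2r}{\sin^2r}.$$
Condition (6) says that this matrix is positive semidefinite. For $r\le\pi/2$, a common point of the caps centered at $Y$ forces (6). If there is no common point, (4) is trivial. Appendix C.2 contains the details.

The separating value is explicit. If $c\ge0$, write $g_i=\sqrt{1-c}\,\eta_i-\sqrt c\,\zeta$ with independent standard normal variables $\zeta,\eta_1,\dots,\eta_N$. With $\Phi_1$ the standard normal distribution function, Theorem 5 becomes
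$$\sigma\Big(\bigcap_iC(y_i,r)\Big)\le\mathbb E\left[\Phi_1\!\left(\frac{\sqrt c\,\zeta-R\cot r}{\sqrt{1-c}}\right)^{\!N}\right]\le\sigma\Big(\bigcap_iC(x_i,r)\Big).$$
Regular simplices attain both bounds when $N\le d+1$.

## 5 Further Consequences

### 5.1 Other Contractions on the Sphere

**Corollary 8.** *Let all radii equal $r\le\pi/2$, and let $X\preceq Y$.*

1. *Suppose that all points of $X$, or all points of $Y$, lie at one distance $r_0\le r$ from some point of $S^d$. Then (4) and (5) hold.*
2. *Suppose that the chordal distances satisfy $\|x_i-x_j\|\le\|y_i-y_j\|/\sqrt2$ for all $i,j$. Then (4) holds. If the caps $C(y_i,r)$ have a common point, (5) holds as well.*

Each part follows by constructing an intermediate matrix; see Appendix C.3.

### 5.2 The Euclidean Limit

For balls $B(p_i,r_i)\subset\mathbb R^d$ with positive radii, put
$$H_{ij}=\frac{r_i^2+r_j^2-\|p_i-p_j\|^2}{2r_ir_j},\qquad\kappa_d=\frac{|S^d|}{2^{d/2-1}\Gamma(d/2)},$$
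where $|S^d|$ is the surface area of $S^d$.

**Proposition 9 (Euclidean comparison).** *Let $F$ be supermodular with $F(\varnothing)=0$. Let $M$ be a correlation matrix and $g\sim\mathcal N(0,M)$. If $H\ge M$, then*
$$\int_{\mathbb R^d}F\big(\{i:z\in B(p_i,r_i)\}\big)\,dz\ge\kappa_d\int_0^\infty\mathbb E\,F\big(\{i:r_ig_i\ge t\}\big)\,t^{d-1}\,dt.$$
*If $H\le M$, the reverse inequality holds.*

Taking $F(A)=\mathbf 1_{A=[N]}$ and $F(A)=-\mathbf 1_{A\ne\varnothing}$ recovers Theorem 1.3 of Arman et al. (2026). The proof is in Appendix C.4.

## 6 Conclusion

A Student-$t$ probability with $d$ degrees of freedom separates two families of caps on $S^d$ whenever a correlation matrix separates their angle matrices. This proves the Kneser–Poulsen intersection inequality for all uniform contractions of congruent convex caps.

Three questions remain. First, we do not prove the union inequality for uniform contractions when $r<\pi/2$ and (6) fails. Second, our argument does not treat hyperbolic volume, so the corresponding problem in hyperbolic space is still open. Third, a general contraction need not admit an intermediate correlation matrix, and the full conjecture needs a further idea.

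## References

- G. Aishwarya and D. Li (2024). The Kneser–Poulsen phenomena for entropy. arXiv:2409.03664.
- A. Arman, A. Bondarenko, A. Prymak and D. Radchenko (2026). The Kneser–Poulsen conjecture for $d+5$ balls and uniform contractions. arXiv:2611.41086.
- D. Ban, Y. Roh, J. Shun and V. Lakshman (2026). Geometric Kernel Diversity: An axiomatic diversity measure in Euclidean space. arXiv:2610.19570.
- K. Bezdek (2018). From $r$-dual sets to uniform contractions. *Aequationes Math.* 92. arXiv:1704.08290.
- K. Bezdek (2026). Notes on uniform contractions of congruent balls. arXiv:2602.15352.
- K. Bezdek and R. Connelly (2002). Pushing disks apart: the Kneser–Poulsen conjecture in the plane. *J. Reine Angew. Math.* 553.
- K. Bezdek and R. Connelly (2004). The Kneser–Poulsen conjecture for spherical polytopes. *Discrete Comput. Geom.* 32.
- K. Bezdek and M. Naszódi (2018). The Kneser–Poulsen conjecture for special contractions. *Discrete Comput. Geom.* 60. arXiv:1701.05074.
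- B. Csikós (2001). On the volume of flowers in space forms. *Geom. Dedicata* 86.
- B. Csikós and M. Horváth (2018). Two Kneser–Poulsen-type inequalities in planes of constant curvature. *Acta Math. Hungar.* 155. arXiv:1711.03352.
- S. Das Gupta, M. L. Eaton, I. Olkin, M. Perlman, L. J. Savage and M. Sobel (1972). Inequalities on the probability content of convex regions for elliptically contoured distributions. *Proc. Sixth Berkeley Symposium*, vol. 2.
- I. Gorbovickis (2018). The central set and its application to the Kneser–Poulsen conjecture. *Discrete Comput. Geom.* 59.
- M. Gromov (1987). Monotonicity of the volume of intersection of balls. *Lecture Notes in Math.* 1267.
- M. Kneser (1955). Einige Bemerkungen über das Minkowskische Flächenmaß. *Arch. Math.* 6.
- J. Mourtada (2025). Universal coding, intrinsic volumes, and metric complexity. *J. Eur. Math. Soc.*
- R. L. Plackett (1954). A reduction formula for normal multivariate integrals. *Biometrika* 41.
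- E. T. Poulsen (1954). Problem 10. *Math. Scand.* 2.
- D. Slepian (1962). The one-sided barrier problem for Gaussian noise. *Bell System Tech. J.* 41.
- P. Wu and Q. Peng (2026). The Kneser–Poulsen volume inequalities for $d+4$ balls. arXiv:2612.00056.

# Supplementary Materials

## A Properties of the Student Functional

### A.1 The Gaussian Functional

Let $M$ be positive definite, let $g\sim\mathcal N(0,M)$, and define
$$\Phi(b)=\mathbb E\,F(\{i:g_i\le b_i\}),\qquad b\in\mathbb R^N.$$

**Lemma 10.** *The function $\Phi$ is smooth, with bounded derivatives of every order, and*
$$\sum_{i,j}M_{ij}\,\partial_i\partial_j\Phi(b)=-\langle b,\nabla\Phi(b)\rangle.\tag{7}$$
*For $i\ne j$, let $\gamma_{ij}$ be the density of $(g_i,g_j)$. Then*
$$\partial_i\partial_j\Phi(b)=\gamma_{ij}(b_i,b_j)\;\mathbb E\Big[D_{ij}F\big(\{k\ne i,j:g_k\le b_k\}\big)\,\Big|\,g_i=b_i,\ g_j=b_j\Big].\tag{8}$$

*Proof.* Put $f(b)=F(\{i:b_i\ge0\})$. Then $\Phi(b)=\mathbb Ef(b-g)$ is the convolution of a bounded function with a Gaussian density. This gives smoothness and the bounds on derivatives.

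The function $f$ is invariant under positive dilations. Hence, for $v>0$,
$$u(v,b):=\mathbb Ef(b-\sqrt v\,g)=\Phi(b/\sqrt v).$$
The left side solves the heat equation $\partial_vu=\frac12\sum_{i,j}M_{ij}\partial_i\partial_ju$. Evaluating at $v=1$ gives (7).

For (8), expand $F(A)=\sum_{S\subseteq[N]}c_S\mathbf 1_{S\subseteq A}$, so that
$$\Phi(b)=\sum_Sc_S\Pr[g_k\le b_k\text{ for all }k\in S].$$
The derivative $\partial_i\partial_j$ annihilates the terms with $\{i,j\}\not\subseteq S$. For every other $S$, it turns the probability into
$$\gamma_{ij}(b_i,b_j)\Pr\big[g_k\le b_k\text{ for all }k\in S\setminus\{i,j\}\mid g_i=b_i,\ g_j=b_j\big].$$
Finally, for $A\subseteq[N]\setminus\{i,j\}$,
$$\sum_{S\supseteq\{i,j\}}c_S\mathbf 1_{S\setminus\{i,j\}\subseteq A}=D_{ij}F(A).$$
Summing over $S$ proves (8). ∎

### A.2 Averaging over Scales

*Proof of Proposition 4.* We have $T(s)=\mathbb E\,\Phi(Rs)$. All moments of $R$ are finite, so Lemma 10 permits differentiation under the expectation to any order.

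**The differential equation.** Fix $s$ and put $\varphi(t)=\Phi(ts)$. Then
$$\sum_is_i\partial_iT=\mathbb E[R\varphi'(R)],\qquad\sum_{i,j}s_is_j\partial_i\partial_jT=\mathbb E[R^2\varphi''(R)].$$
By (7),
$$\sum_{i,j}M_{ij}\partial_i\partial_jT=-\mathbb E\big[R^2\langle Rs,\nabla\Phi(Rs)\rangle\big]=-\mathbb E[R^3\varphi'(R)].$$
The density of $R$ is proportional to $t^{d-1}e^{-t^2/2}$. The left side of (1) is therefore a constant multiple of
$$\int_0^\infty\big(t^2\varphi''+(d+1)t\varphi'-t^3\varphi'\big)t^{d-1}e^{-t^2/2}\,dt=\int_0^\infty\Big(t^{d+1}e^{-t^2/2}\varphi'(t)\Big)'dt.$$
This integral vanishes because $\varphi'$ is bounded.

**The mixed derivatives.** For $i\ne j$,
$$\partial_i\partial_jT(s)=\mathbb E\big[R^2(\partial_i\partial_j\Phi)(Rs)\big].$$
Now (2) follows from (8), since $\mathbb ER^2=d$ and
$$0<\gamma_{ij}\le\frac1{2\pi\sqrt{1-M_{ij}^2}}.$$
Given $(g_i,g_j)$, the remaining coordinates form a nondegenerate Gaussian vector. Every subset of $[N]\setminus\{i,j\}$ thus occurs in (8) with positive probability. This proves the strictness assertion. ∎

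## B Proof of the Comparison Theorem

Write $G=G^X$, and let $s=(s_1,\dots,s_N)$ be given by (3).

### B.1 The Interpolating Thresholds

Let $\nabla_S$ and $\Delta_S$ be the gradient and Laplacian on $S^d$. For $\rho>0$, define
$$\mathcal L=\partial_\rho^2+d\coth\rho\,\partial_\rho+\frac{\Delta_S}{\sinh^2\rho},\qquad\Gamma(f,h)=\partial_\rho f\,\partial_\rho h+\frac{\langle\nabla_Sf,\nabla_Sh\rangle}{\sinh^2\rho}.$$

**Lemma 11.** *For all $i,j$,*
$$\mathcal Ls_i=(d+1)s_i,\qquad\Gamma(s_i,s_j)=G_{ij}+s_is_j.$$

*Proof.* Put $\alpha_i(\theta)=\langle\theta,x_i\rangle/\sin r_i$ and $\beta_i=\cot r_i$. Then
$$s_i=\alpha_i\sinh\rho-\beta_i\cosh\rho,\qquad\partial_\rho s_i=\alpha_i\cosh\rho-\beta_i\sinh\rho,\qquad\partial_\rho^2s_i=s_i.$$
Since $\Delta_S\alpha_i=-d\alpha_i$,
$$\mathcal Ls_i=s_i+d\left(\alpha_i\frac{\cosh^2\rho-1}{\sinh\rho}-\beta_i\cosh\rho\right)=(d+1)s_i.$$

For the second identity, direct expansion gives
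$$\partial_\rho s_i\,\partial_\rho s_j-s_is_j=\alpha_i\alpha_j-\beta_i\beta_j.$$
Projection onto the tangent space at $\theta$ gives
$$\frac{\langle\nabla_Ss_i,\nabla_Ss_j\rangle}{\sinh^2\rho}=\frac{\langle x_i,x_j\rangle}{\sin r_i\sin r_j}-\alpha_i\alpha_j.$$
The two right sides add up to $G_{ij}$. ∎

### B.2 Monotonicity of the Spherical Averages

*Proof of Theorem 5.* For any correlation matrix $M$, define
$$m_M(\rho)=\int_{S^d}T_{F,M}(s(\rho,\theta))\,d\sigma(\theta).$$

**The endpoints.** Clearly $m_M(0)=T_{F,M}(\tau)$. Suppose that $\theta$ lies on none of the boundary spheres, whose union has measure zero. As $\rho\to\infty$, the threshold $s_i(\rho,\theta)$ tends to $+\infty$ if $\theta\in C(x_i,r_i)$ and to $-\infty$ otherwise. Since $R>0$ almost surely and $F$ is bounded, dominated convergence gives
$$\lim_{\rho\to\infty}m_M(\rho)=V_F(X).\tag{9}$$

**Positive definite matrices.** Let $M$ be positive definite and write $T=T_{F,M}$. By the chain rule and Lemma 11,
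$$\mathcal L(T\circ s)=\sum_{i,j}(G_{ij}+s_is_j)(\partial_i\partial_jT)(s)+(d+1)\sum_is_i(\partial_iT)(s).$$
Subtract (1) and use $G_{ii}=M_{ii}=1$ to obtain
$$\mathcal L(T\circ s)=\sum_{i\ne j}(G_{ij}-M_{ij})(\partial_i\partial_jT)(s).\tag{10}$$

Let $Q_M(\rho)$ be the average of the right side of (10) over $\theta$. The term involving $\Delta_S$ averages to zero, so
$$\big(\sinh^d\!\rho\;m_M'(\rho)\big)'=\sinh^d\!\rho\;Q_M(\rho).$$
The function $m_M$ is smooth up to $\rho=0$, and $d\ge1$. Integrating twice therefore gives, for every $L>0$,
$$m_M(L)-m_M(0)=\int_0^L\frac1{\sinh^d\rho}\int_0^\rho\sinh^d\!t\;Q_M(t)\,dt\,d\rho.\tag{11}$$

By (2), we have $Q_M\ge0$ when $G\ge M$, and $Q_M\le0$ when $G\le M$. Together with (9), this proves both inequalities. Under the additional hypothesis of the theorem, Proposition 4 shows that $Q_M$ never vanishes. Then $m_M$ is strictly monotone, and the inequality is strict.

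**Singular matrices.** Suppose that $G\ge M$; the other case is symmetric. For $0<\varepsilon<1$, put $M^\varepsilon=(1-\varepsilon)M+\varepsilon I$. This correlation matrix is positive definite, and for $i\ne j$,
$$G_{ij}-M^\varepsilon_{ij}\ge-\varepsilon,\qquad1-(M^\varepsilon_{ij})^2\ge\varepsilon.$$
By (2), $Q_{M^\varepsilon}\ge-K\sqrt\varepsilon$, where $K$ depends only on $d$, $N$ and $F$. Identity (11) holds for $M^\varepsilon$ without any sign assumption. Since $\sinh t\le\sinh\rho$ for $0\le t\le\rho$, it gives
$$m_{M^\varepsilon}(L)-m_{M^\varepsilon}(0)\ge-\tfrac12K\sqrt\varepsilon\,L^2.$$

Realize the Gaussian vector with covariance $M^\varepsilon$ as $\sqrt{1-\varepsilon}\,g+\sqrt\varepsilon\,g'$, where $g'$ is standard and independent of $(g,R)$. For fixed $s$, each event $g_i=Rs_i$ has probability zero. Thus $T_{F,M^\varepsilon}(s)\to T_{F,M}(s)$ as $\varepsilon\to0$, and these functions are uniformly bounded.

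It follows that $m_M(L)\ge m_M(0)$ for each fixed $L$. Letting $L\to\infty$ and applying (9) completes the proof. ∎

## C Applications

### C.1 Intermediate Configurations

*Proof of Corollary 6.* Given $o,w_1,\dots,w_N$, write
$$w_i=(\cos r_i)\,o+(\sin r_i)\,\omega_i,$$
where $\omega_i$ is a unit vector perpendicular to $o$. The angle matrix of $(w_i)$ is the Gram matrix $M$ of $(\omega_i)$. The distance inequalities say exactly that $G^Y\le M\le G^X$.

Conversely, given such a correlation matrix $M$, choose unit vectors $\omega_i$ with Gram matrix $M$ and a unit vector $o$ perpendicular to all of them. The displayed formula then defines the required points.

Theorem 5 now gives
$$V_F(Y)\le T_{F,M}(\tau)\le V_F(X).$$
Taking $F(A)=\mathbf 1_{A=[N]}$ proves (4), and taking $F(A)=\mathbf 1_{A=\varnothing}$ proves (5). ∎

### C.2 Uniform Contractions

*Proof of Theorem 7.* Let $J$ be the all-ones matrix and put
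$$c=\frac{\cos a-\cos^2r}{\sin^2r}<1,\qquad M=(1-c)I+cJ.$$
The hypothesis gives $G^Y\le M\le G^X$. The eigenvalues of $M$ are $1-c>0$ and
$$1+(N-1)c=\frac{1+(N-1)\cos a-N\cos^2r}{\sin^2r}.$$
Hence $M$ is a correlation matrix exactly when (6) holds. It is positive definite exactly when (6) is strict.

**Part 3** now follows from Corollary 6.

**Part 1.** If the caps $C(y_i,r)$ have no common point, (4) is immediate. Otherwise let $z$ be a common point. Since $\cos r\ge0$,
$$N^2\cos^2r\le\Big\langle z,\sum_iy_i\Big\rangle^2\le\Big\|\sum_iy_i\Big\|^2\le N+N(N-1)\cos a.\tag{12}$$
This is (6), so Part 3 applies.

**Part 2.** Up to its boundary, the complement of $C(x,r)$ is $C(-x,\pi-r)$. Apply Part 1 to $-X$ and $-Y$ with radius $\pi-r$, and take complements.

**Part 4.** An intersection of positive measure contains a point $z$ on none of the boundary spheres. For this point the first inequality in (12) is strict, so $M$ is positive definite.

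For $F(A)=\mathbf 1_{A=[N]}$, we have $D_{ij}F\not\equiv0$ for every pair $i\ne j$. By the strictness statement of Theorem 5, equality in (4) forces $G^X=M=G^Y$. This means that all pairwise distances equal $a$. Conversely, if $G^X=M=G^Y$, the two parts of Theorem 5 give $V_F(X)=T_{F,M}(\tau)=V_F(Y)$.

In the equality case, the Gram matrix of $Y$ is $(\sin^2r)M+(\cos^2r)J$, which is positive definite. The vectors $y_i\in\mathbb R^{d+1}$ are therefore linearly independent, and $N\le d+1$. ∎

### C.3 Other Contractions

*Proof of Corollary 8.* **Part 1.** Suppose that $\operatorname{dist}(o,y_i)=r_0\le r$ for all $i$, and put $y_i'=y_i-(\cos r_0)\,o$. Then
$$(\sin^2r)\,G^Y_{ij}=\langle y_i',y_j'\rangle+\cos^2r_0-\cos^2r.$$
Since $\cos r_0\ge\cos r\ge0$, the matrix $G^Y$ is positive semidefinite. Apply Corollary 6 with $M=G^Y$. If the hypothesis concerns $X$, use $M=G^X$ in the same way.

**Part 2.** If the caps $C(y_i,r)$ have no common point, (4) is immediate. Otherwise let $o$ be a common point and set
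$$v_i=\frac{y_i-(\cos r)\,o}{\sin r}.$$
Because $\langle y_i,o\rangle\ge\cos r\ge0$, we have $\|v_i\|\le1$. Define unit vectors
$$\omega_i=\left(\frac{v_i}{\sqrt2},\ \sqrt{1-\frac{\|v_i\|^2}2}\right).$$
The function $v\mapsto\sqrt{1-\|v\|^2/2}$ is $(1/\sqrt2)$-Lipschitz on the unit ball. Consequently,
$$\tfrac12\|v_i-v_j\|^2\le\|\omega_i-\omega_j\|^2\le\|v_i-v_j\|^2.$$
For equal radii,
$$G^Y_{ij}=1-\tfrac12\|v_i-v_j\|^2,\qquad G^X_{ij}=1-\frac{\|x_i-x_j\|^2}{2\sin^2r}\ge1-\tfrac14\|v_i-v_j\|^2.$$
The Gram matrix $M_{ij}=1-\frac12\|\omega_i-\omega_j\|^2$ therefore satisfies $G^Y\le M\le G^X$, and Corollary 6 applies. ∎

### C.4 The Euclidean Limit

*Proof of Proposition 9.* For $\lambda>0$, consider the inverse stereographic projection
$$\pi_\lambda(z)=\frac{(2\lambda z,\ \lambda^2-\|z\|^2)}{\lambda^2+\|z\|^2}\in S^d.$$
It pulls $\sigma$ back to the measure
$$\frac1{|S^d|}\left(\frac{2\lambda}{\lambda^2+\|z\|^2}\right)^ddz.$$

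Put $q_i=r_i^2-\|p_i\|^2$. Substitution shows that the image of $B(p_i,r_i)$ is the cap
$$\big\{\theta\in S^d:\langle\theta,(2\lambda p_i,\ \lambda^2+q_i)\rangle\ge\lambda^2-q_i\big\}.$$
For all $i,j$,
$$4\lambda^2\langle p_i,p_j\rangle+(\lambda^2+q_i)(\lambda^2+q_j)-(\lambda^2-q_i)(\lambda^2-q_j)=4\lambda^2r_ir_jH_{ij}.$$
The case $i=j$ gives the normalization of each cap. It follows that these caps have angle matrix $H$ and thresholds
$$\tau_i^\lambda=-\frac{\lambda^2-q_i}{2\lambda r_i}.$$

Let $V^\lambda$ be their coverage functional. Since $F(\varnothing)=0$ and the balls are bounded,
$$|S^d|\,(\lambda/2)^d\,V^\lambda\longrightarrow\int_{\mathbb R^d}F\big(\{i:z\in B(p_i,r_i)\}\big)\,dz\qquad(\lambda\to\infty).$$
In the Student functional, replace $g$ by $-g$ and substitute $R=2t/\lambda$. This gives
$$|S^d|\,(\lambda/2)^d\,T_{F,M}(\tau^\lambda)=\kappa_d\int_0^\infty\mathbb E\,F\big(\{i:r_ig_i\ge t(1-q_i/\lambda^2)\}\big)\,t^{d-1}e^{-2t^2/\lambda^2}\,dt.$$
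For large $\lambda$, the absolute value of the integrand is at most
$$\max|F|\cdot t^{d-1}\Pr\big[\max_ir_ig_i\ge t/2\big],$$
which is integrable. Apply Theorem 5 for each $\lambda$ and pass to the limit by dominated convergence. ∎
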